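\documentclass[a4paper,UKenglish]{lipics-v2019}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pfa}{\mathcal{P}}
\newcommand{\ee}{\mathbf{e}}

\title{Stochastic Languages Are Not Closed Under Complement}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
A language is stochastic if it consists of the words that some Probabilistic Finite Automaton (PFA) accepts with probability strictly above a cut-point. Whether the complement of a stochastic language is again stochastic is a question recorded in Paz's monograph of 1971. We answer it negatively for every alphabet with at least two letters. Equivalently, strict and non-strict cut-points define incomparable classes of languages. One counterexample is a polynomially ambiguous commutative PFA with rational transition matrices and a single real parameter in its initial distribution, and we determine exactly which irrational values of the parameter work. Another is recognised both by a three-state PFA and by a linearly ambiguous PFA, and no lower ambiguity is possible. The proofs rest on an averaging technique that removes all oscillation from an arbitrary automaton. We also show that the words accepted by a commutative PFA with exactly a given probability always form a stochastic language.
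\end{abstract}

\section{Introduction}

A Probabilistic Finite Automaton (PFA) $\pfa$ reads a word letter by letter and chooses each successive state at random, according to real transition probabilities. It thereby assigns an acceptance probability $f_\pfa(w)$ to every word $w$. Rabin \cite{Ra63} turned this into a model of language recognition by fixing a \emph{cut-point} $\lambda$ and taking the language $L_{>\lambda}(\pfa)$ of all words with $f_\pfa(w)>\lambda$. The languages obtained in this way are called \emph{stochastic}. The class is robust: cut-points give the same languages for real weighted automata \cite{Tu69}, for two-way PFA \cite{Ka89} and for one-way measure-many quantum automata \cite{YS11}.

Most closure properties of the class were settled early. It is not closed under concatenation, star or homomorphism \cite{Tu71}, nor under union or intersection \cite{Fl74,La74}. Complementation is the exception. The question of closure under complement appears in the monograph of Paz \cite{Paz}, was raised again in connection with quantum automata \cite{YS10}, and to our knowledge has remained open. The same sources ask whether the \emph{equality language} $L_{=\lambda}(\pfa)$, defined by $f_\pfa(w)=\lambda$, is always stochastic.

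Exchanging final and non-final states shows that the complements of stochastic languages are the languages $L_{\geq\lambda}(\pfa)$ defined by \emph{non-strict} cut-points. The complement problem therefore asks whether the choice between $>$ and $\geq$ matters in Rabin's definition. In two cases it is known not to. Over a one-letter alphabet, equality languages are regular by the Skolem--Mahler--Lech theorem, and closure under complement follows \cite{Fl74}. For rational probabilities, a nonzero value of $f_\pfa(w)-\lambda$ has absolute value at least $\epsilon^{|w|+1}$ for some fixed $\epsilon>0$. Adding a smaller exponential term then breaks all ties and affects nothing else \cite{Tu69b}. Liouville's inequality extends this gap argument to algebraic probabilities.

The two kinds of cut-point also run through recent work on restricted PFA. One restriction bounds the \emph{ambiguity}, which is the number of accepting runs on a word. Emptiness is decidable for finitely ambiguous PFA \cite{FRW} and undecidable for linearly ambiguous PFA \cite{DJ}. Bell \cite{Be19} proved it undecidable for polynomially ambiguous PFA with commuting transition matrices, and hence on letter monotonic languages; see \cite{BS23} for small alphabets. Bell's proof encodes a polynomial in the letter counts of the input, which settles the non-strict case, and then passes to the strict case by the gap argument. We start from this encoding. We show that once the polynomial may have a transcendental coefficient, no construction at all can pass from non-strict to strict cut-points.

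\subsection{Our Contributions}

\begin{theorem}\label{mainThm}
Over every alphabet with at least two letters, the class of stochastic languages is not closed under complement. There is a counterexample recognised by a polynomially ambiguous commutative PFA on three letters, and one contained in $0^*1^*0^*$ and recognised by a polynomially ambiguous PFA on two letters. In both cases the transition matrices are rational, the initial distribution is computable and the cut-point is $\frac12$.
\end{theorem}

The commutative counterexample belongs to a family for which we can decide the matter completely. For an irrational $\alpha\in(0,1)$ define
\[
F_\alpha(x,y,z)=\alpha(y-x^2)-(z-x^3),\qquad
K_\alpha=\{w\in\{a,b,c\}^* : F_\alpha(|w|_a,|w|_b,|w|_c)\geq 0\},
\]
where $|w|_a$ counts the occurrences of $a$ in $w$. We call $\alpha$ \emph{rapidly approximable from above} if for every $C>0$ there are integers $p$ and $q\geq1$ with $0<p-\alpha q<e^{-Cq}$. We call it \emph{rapidly approximable from below} if the same holds for $\alpha q-p$.

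\begin{theorem}\label{exactThm}
Let $\alpha\in(0,1)$ be irrational. The complement of $K_\alpha$ is stochastic. The language $K_\alpha$ fails to be stochastic if and only if $\alpha$ is rapidly approximable both from above and from below.
\end{theorem}

There are two obstacles to proving such a lower bound. First, on any finite set of words a non-strict cut-point can be replaced by a slightly lower strict one. Arguments that bound the number of states using finitely many words therefore cannot separate the two notions. Second, destroying the gap in one automaton says little about other automata for the same language. The words that come too close to the cut-point lie at very sparse scales $q_1,q_2,\ldots$, and for a sparse enough sequence one can choose $\theta$ so that the numbers $\cos(q_j\theta)$ have any prescribed signs. A competing automaton can thus carry rotations tuned to those scales.

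We overcome this by averaging. The polynomial $F_\alpha$ is constant along each curve $k\mapsto(k,k^2+m,k^3+n)$. Given any automaton for $K_\alpha$, we find a finite convex combination of points on these curves that cancels all of its irrational rotations \emph{exactly}. Being finite and convex, the combination preserves both strict and non-strict inequalities. What remains is a non-oscillating function of $(m,n)$. The approximations to $\alpha$ force it to vanish along the whole line $n=\alpha m$, although it must be positive at the origin.

The same technique locates the boundary in terms of ambiguity.

\begin{theorem}\label{linearThm}
There is a language over three letters which is recognised with a strict cut-point by a three-state PFA, and also by a linearly ambiguous five-state PFA, and whose complement is not stochastic.
\end{theorem}

Linear ambiguity is optimal here, since finitely ambiguous PFA recognise only regular languages (Lemma~\ref{finamb}). Finally, we answer Paz's second question positively for commutative PFA. For these automata a non-strict cut-point language need not be stochastic, but it is always a disjoint union of two stochastic languages.

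\begin{theorem}\label{equalThm}
For every commutative PFA $\pfa$ and every cut-point $\lambda$, the language $L_{=\lambda}(\pfa)$ is stochastic.
\end{theorem}

\section{Preliminaries}

\subsection{Linear Algebra}

We write $\N=\{0,1,2,\ldots\}$ and $\ee(\theta)=\exp(2\pi\mathrm{i}\theta)$. A \emph{series} over an alphabet $\Sigma$ is a function of the form
\[
g(w_1\cdots w_n)=u^TM_{w_1}\cdots M_{w_n}v,
\]
with $u,v\in\R^N$ and $M_\sigma\in\R^{N\times N}$ for $\sigma\in\Sigma$. Direct sums and Kronecker products show that series are closed under linear combinations and pointwise products. The functions $w\mapsto|w|_\sigma$ and $w\mapsto\epsilon^{|w|}$ are series.

The \emph{angle} of a nonzero $\mu\in\CC$ is the number $\theta\in[0,1)$ with $\mu=|\mu|\ee(\theta)$. By the Jordan normal form, every $A\in\R^{N\times N}$ satisfies
\begin{equation}\label{jordan}
A^x=\sum_{\mu}\mu^xP_\mu(x)\qquad\text{for all integers }x\geq N,
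\end{equation}
where $\mu$ ranges over the nonzero eigenvalues of $A$ and each $P_\mu$ is a matrix of complex polynomials of degree less than $N$.

\subsection{Probabilistic Finite Automata (PFA)}

A PFA $\pfa$ consists of a probability vector $u\in\R^N$, a row stochastic matrix $M_\sigma\in\R^{N\times N}$ for each letter, and a vector $v\in\{0,1\}^N$ marking the final states. Its acceptance function $f_\pfa$ is the corresponding series. It is \emph{commutative} if the matrices $M_\sigma$ commute. For $\lambda\in[0,1]$, the languages $L_{>\lambda}(\pfa)$, $L_{\geq\lambda}(\pfa)$ and $L_{=\lambda}(\pfa)$ are defined by comparing $f_\pfa(w)$ with $\lambda$.

\begin{theorem}[Turakainen \cite{Tu69}]\label{tura}
A language is stochastic if and only if it equals $\{w: g(w)>0\}$ for some series $g$.
\end{theorem}

\subsection{PFA Ambiguity}

A run is \emph{accepting} if it has positive probability and ends in a final state. A PFA is finitely, linearly or polynomially ambiguous if the number of accepting runs on $w$ is bounded by a constant, a linear function of $|w|$ or a polynomial in $|w|$, respectively. Ambiguity that is not finite grows at least linearly \cite{WS91}. A PFA with upper-triangular matrices is polynomially ambiguous, since each run changes state fewer than $N$ times.

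The next lemma is due to Fijalkow, Riveros and Worrell \cite{FRW}. We give the argument to make clear that it covers real probabilities.

\begin{lemma}\label{finamb}
If $\pfa$ is finitely ambiguous, then $L_{>\lambda}(\pfa)$ is regular.
\end{lemma}
\begin{proof}
Let $k$ bound the ambiguity. A word lies in $L_{>\lambda}(\pfa)$ exactly when it has a tuple of at most $k$ distinct accepting runs of total probability above $\lambda$. Once their initial states are fixed, this total is a nonincreasing function of the vector that counts how often each run uses each transition. By Dickson's lemma, the set of vectors with total at most $\lambda$ has finitely many minimal elements. The comparison with $\lambda$ is therefore unchanged if all counts are truncated at a suitable constant. A nondeterministic finite automaton can guess the runs, check that they are distinct and maintain the truncated counts.
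\end{proof}

\subsection{Equidistribution and Rational Approximation}

\begin{theorem}[Weyl \cite{We16}]\label{weyl}
If $\Theta$ is a real polynomial with an irrational coefficient other than its constant term, then $\frac1K\sum_{k=1}^K\ee(\Theta(k))\to0$ as $K\to\infty$.
\end{theorem}

One explicit number serves for all of our counterexamples. Put
\[
q_1=2,\qquad q_{j+1}=2^{5^{q_j!}},\qquad
\alpha_0=\sum_{i\geq1}\frac{(-1)^{i-1}}{q_i},\qquad
p_j=q_j\sum_{i=1}^{j}\frac{(-1)^{i-1}}{q_i}.
\]
The $q_j$ are increasing powers of two, so each $p_j$ is an integer, and $0<p_j<q_j$. The alternating series estimate gives
\begin{equation}\label{approx}
0<(-1)^j(\alpha_0q_j-p_j)<q_j\,2^{-5^{q_j!}}.
\end{equation}
Hence $\alpha_0\in(0,1)$ is computable, irrational and rapidly approximable from both sides.

In the definition of rapid approximability, $q$ may be required to be arbitrarily large. Indeed, for bounded $q$ the nonzero values of $|p-\alpha q|$ are bounded away from zero, so increasing $C$ forces $q$ to increase.

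\section{Complementation for polynomially ambiguous commutative PFA}

We begin with the averaging lemma. A function $\psi:\N\to\CC$ is \emph{oscillating} if
\[
\psi(k)=k^i\,e^{R(k)}\,\ee(\Theta(k)),
\]
where $i\in\N$, both $R$ and $\Theta$ are real polynomials without constant term, and the \emph{phase} $\Theta$ has an irrational coefficient.

\begin{lemma}\label{average}
Let $\psi_1,\ldots,\psi_r$ be oscillating and let $N\geq1$. There are weights $\nu_k\geq0$ for $k\geq N$, only finitely many of them nonzero, such that $\sum_k\nu_k=1$ and $\sum_k\nu_k\psi_l(k)=0$ for all $1\leq l\leq r$.
\end{lemma}

When $R$ and $\Theta$ are linear, this follows from the classical fact, going back to Poincar\'e \cite{Po83}, that a real polynomial without nonnegative roots has a nonzero multiple with nonnegative coefficients. Our proof uses the dual principle, familiar from linear recurrences without a positive dominant root \cite{BG07}, that a purely oscillating sum must change sign.

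\begin{proof}
Enlarge the list so that it is closed under complex conjugation. Replacing $k$ by a fixed multiple of $k$ turns each $\psi_l$ into a constant multiple of an oscillating function. After a suitable such replacement, any two phases that differ by a polynomial over $\Q$ differ by one over $\Z$, and so may be taken equal. We may thus assume that two phases are either equal or have a difference with an irrational coefficient, and that the triples $(R_l,i_l,\Theta_l)$ are distinct.

Let $\Psi(k)=(\psi_1(k),\ldots,\psi_r(k))$. We must show that $0$ lies in the convex hull of $\{\Psi(k):k\geq N\}$. Suppose that it does not. The real span of these vectors has finite dimension, so it carries a nonzero real linear form that is nonnegative on the convex hull. (This separation does not require the hull to be closed.) Since the list is closed under conjugation, we obtain $\kappa_1,\ldots,\kappa_r\in\CC$, not all zero, with
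\[
h(k):=\sum_{l}\kappa_l\psi_l(k)\geq0\qquad\text{for all }k\geq N.
\]

The polynomials $R_l$ have no constant term, so the ratio of two different functions $k^{i_l}e^{R_l(k)}$ tends to $0$ or to $\infty$. Let $k^ie^{R(k)}$ be the fastest growing one among those with $\kappa_l\neq0$. Let $J$ be the set of indices $l$ that have this growth and $\kappa_l\neq0$. Then
\[
0\leq X(k):=\frac{h(k)}{k^ie^{R(k)}}=\sum_{l\in J}\kappa_l\,\ee(\Theta_l(k))+o(1),
\]
and the phases $\Theta_l$ for $l\in J$ are distinct. Take means over $N\leq k\leq K$ and let $K\to\infty$. By Theorem~\ref{weyl}, the mean of $X(k)$ tends to $0$, while for $l\in J$ the mean of $X(k)\ee(-\Theta_l(k))$ tends to $\kappa_l$. As $X\geq0$, the second mean is bounded in absolute value by the first. Hence $\kappa_l=0$, a contradiction.
\end{proof}

We next describe the functions that survive averaging. A function $G:\R^2\to\CC$ is \emph{non-oscillating} if it is a finite linear combination of functions $m^in^je^{\beta m+\gamma n}$ with $i,j\in\N$ and $\beta,\gamma\in\R$.

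\begin{lemma}\label{line}
Let $G$ be non-oscillating, let $\alpha\in(0,1)$ and put $\phi(t)=G(t,\alpha t)$.
\begin{enumerate}
\item Either $\phi$ vanishes on all of $\R$, or $\phi(t)/(t^le^{\beta t})$ has a nonzero limit as $t\to\infty$, for some $l\in\N$ and $\beta\in\R$.
\item There is a constant $C$ such that $|G(q,p)-\phi(q)|\leq e^{Cq}|p-\alpha q|$ whenever $q\geq1$ and $|p-\alpha q|\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\phi$ is a finite linear combination of functions $t^le^{\beta t}$ with $\beta$ real. Collect equal terms. If any remain, take the lexicographically largest pair $(\beta,l)$. This proves the first claim. For the second, integrate $\partial G/\partial n$ along the segment from $(q,\alpha q)$ to $(q,p)$. Both coordinates are at most $2q$ in absolute value there, so the derivative is bounded by $e^{Cq}$ for a suitable $C$.
\end{proof}

The lower bound now follows. It places no restriction on the dimension or the entries of the matrices, which need not commute.

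\begin{proposition}\label{key}
Let $\alpha\in(0,1)$ be rapidly approximable from both sides. There are no matrices $A_1,A_2,A_3\in\R^{N\times N}$ and vectors $u,v\in\R^N$ such that, for all integers $x,y,z\geq1$,
\[
u^TA_1^xA_2^yA_3^zv>0\iff F_\alpha(x,y,z)\geq0.
\]
\end{proposition}
\begin{proof}
Suppose that they exist, and write $g(x,y,z)=u^TA_1^xA_2^yA_3^zv$. By~(\ref{jordan}), for $x,y,z\geq N$ we have
\begin{equation}\label{expand}
g(x,y,z)=\sum_{\mu}P_\mu(x,y,z)\,\mu_1^x\mu_2^y\mu_3^z .
\end{equation}
Here $\mu=(\mu_1,\mu_2,\mu_3)$ ranges over triples of nonzero eigenvalues of $A_1,A_2,A_3$, and $P_\mu$ has degree less than $N$ in each variable. Let $D\geq1$ be a common denominator of those angles of eigenvalues that are rational. For $k\geq N$ and $m,n\in\N$ we have
\begin{equation}\label{invariant}
F_\alpha(k,\,k^2+Dm,\,k^3+Dn)=D(\alpha m-n),
\end{equation}
which does not depend on $k$.

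\medskip\noindent{\bf Removing the oscillation} - At the point $(k,k^2+Dm,k^3+Dn)$, the term of~(\ref{expand}) indexed by $\mu$ equals
\begin{equation}\label{term}
P_\mu(k,k^2+Dm,k^3+Dn)\cdot\mu_1^{k}\mu_2^{k^2}\mu_3^{k^3}\cdot\mu_2^{Dm}\mu_3^{Dn}.
\end{equation}
The first factor is a polynomial in $k$ of degree less than $6N$. If at least one of $\mu_1,\mu_2,\mu_3$ has an irrational angle, then the functions $k^i\mu_1^{k}\mu_2^{k^2}\mu_3^{k^3}$ with $0\leq i<6N$ are oscillating. Apply Lemma~\ref{average} to all of these functions, for all such $\mu$ at once. The resulting weights $\nu_k$ do not depend on $m$ or $n$. Define
\[
G(m,n)=\sum_k\nu_k\,g(k,\,k^2+Dm,\,k^3+Dn)\qquad(m,n\in\N).
\]
Every term~(\ref{term}) involving an irrational angle averages to zero. In each remaining term, $\mu_2^D$ and $\mu_3^D$ are positive reals. Thus $G$ agrees on all of $\N^2$, including the origin, with a non-oscillating function. Taking real parts, we may assume that this function is real valued, and we denote it by $G$ as well.

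Since $G$ is a finite convex combination of values of $g$, Eqn.~(\ref{invariant}) gives, for $m,n\in\N$,
\begin{equation}\label{signs}
G(m,n)>0\ \text{ if }\alpha m\geq n,\qquad G(m,n)\leq0\ \text{ if }\alpha m<n.
\end{equation}

\medskip\noindent{\bf Approaching the line from both sides} - Put $\phi(t)=G(t,\alpha t)$. Then $\phi(0)>0$ by~(\ref{signs}). By Lemma~\ref{line}, $\phi(t)/(t^le^{\beta t})$ therefore tends to a real number $\kappa\neq0$ for some $l$ and $\beta$. Let $C$ be the constant of that lemma and put $C'=|C|+|\beta|+1$. For integers $p,q$ with $|p-\alpha q|<e^{-C'q}$ we obtain
\[
G(q,p)=q^le^{\beta q}\,(\kappa+o(1))\qquad\text{as }q\to\infty.
\]
So for all such pairs with $q$ large, $p$ is positive and $G(q,p)$ is nonzero with the sign of $\kappa$. By hypothesis there are such pairs with $\alpha q>p$, which forces $\kappa>0$ by~(\ref{signs}). There are also such pairs with $\alpha q<p$, which forces $\kappa<0$. This is a contradiction.
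\end{proof}

\subsection{Proof of Theorem~\ref{mainThm}}

\begin{proof}
We construct a PFA for the complement of $K_\alpha$, adapt it to two letters, and apply Proposition~\ref{key} to both.

\medskip\noindent{\bf Encoding the polynomial} - This step is a small instance of the encoding in \cite{Be19}. For $\delta\in\{0,1\}$ let
\[
U_\delta=\frac12\begin{pmatrix}1&\delta&1-\delta\\0&1&1\\0&0&2\end{pmatrix}.
\]
These matrices are stochastic and upper-triangular. They commute, because their upper left $2\times2$ blocks commute and the last column of a product is determined by the row sums. A product of $n$ of them, of which $x$ equal $U_1$, has a first row beginning with $2^{-n}$ and $x2^{-n}$.

For a letter $\sigma\in\{a,b,c\}$ and $1\leq i\leq3$, define a PFA $\mathcal{Q}_{\sigma,i}$ on the states $\{1,2,3\}^3$. It uses $U_1\otimes U_1\otimes U_1$ for $\sigma$ and $U_0\otimes U_0\otimes U_0$ for the other letters. It starts in $(1,1,1)$, and its only final state consists of $i$ twos followed by $3-i$ ones. It accepts $w$ with probability $|w|_\sigma^i\,8^{-|w|}$. Let $\overline{\mathcal{Q}}_{\sigma,i}$ be the same PFA with final and non-final states exchanged.

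Let $\pfa_\alpha$ be the disjoint union of $\mathcal{Q}_{c,1}$, $\mathcal{Q}_{a,2}$, $\overline{\mathcal{Q}}_{b,1}$ and $\overline{\mathcal{Q}}_{a,3}$, entered with probabilities proportional to $1,\alpha,\alpha,1$. Its transition matrices are rational and upper-triangular, and they commute. If $w$ has letter counts $(x,y,z)$, then
\begin{equation}\label{pfaeq}
f_{\pfa_\alpha}(w)=\frac{1+\alpha+8^{-|w|}(z+\alpha x^2-\alpha y-x^3)}{2(1+\alpha)}
=\frac12-\frac{F_\alpha(x,y,z)}{2(1+\alpha)8^{|w|}}.
\end{equation}
Hence $L_{>1/2}(\pfa_\alpha)$ is the complement of $K_\alpha$.

Now take $\alpha=\alpha_0$. If $K_{\alpha_0}$ were stochastic, the series given by Theorem~\ref{tura}, evaluated on the words $a^xb^yc^z$, would contradict Proposition~\ref{key}.

\medskip\noindent{\bf Binary and larger alphabets} - Equip $\pfa_{\alpha_0}$ with a deterministic control having three consecutive phases. The control passes on the initial block of $0$s as letters $a$, the following block of $1$s as letters $b$, and the next block of $0$s as letters $c$. Any other input, including any letter other than $0$ and $1$, leads to a rejecting sink. With the states ordered by phase, the matrices remain rational and upper-triangular.

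The language $L$ of this PFA at the strict cut-point $\frac12$ is contained in $0^*1^*0^*$. For $x,y,z\geq1$, the word $0^x1^y0^z$ lies outside $L$ exactly when $F_{\alpha_0}(x,y,z)\geq0$. By Theorem~\ref{tura} and Proposition~\ref{key}, the complement of $L$ is not stochastic.
\end{proof}

\subsection{Proof of Theorem~\ref{exactThm}}

\begin{proof}
The complement of $K_\alpha$ is stochastic by~(\ref{pfaeq}). If $\alpha$ is rapidly approximable from both sides, then $K_\alpha$ is not stochastic by Proposition~\ref{key}. It remains to show that a gap on just one side is enough to break ties.

Suppose that there are $\chi\in\{1,-1\}$ and $C>0$ such that no integers $p$ and $q\geq1$ satisfy $0<\chi(p-\alpha q)<e^{-Cq}$. For a word $w$ with letter counts $(x,y,z)$, put $m=y-x^2$ and $n=z-x^3$, and write $F=F_\alpha(x,y,z)=\alpha m-n$. Define the series
\[
g(w)=F+\eta,\qquad\text{where }\eta=\epsilon^{|w|+1}(2\chi m+1).
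\]
Since $|m|\leq|w|^2$, we can fix $\epsilon>0$ so small that $|\eta|<e^{-C(|w|+1)}$ for all $w$. We claim that $K_\alpha=\{w:g(w)>0\}$, which suffices by Theorem~\ref{tura}.

If $F=0$, then $m=0$ because $\alpha$ is irrational, and so $g(w)>0$. If $F\neq0$, we show that $g(w)$ is nonzero with the sign of $F$. Otherwise $\eta$ and $F$ have opposite signs and $0<|F|\leq|\eta|<1$. Then $m\neq0$, since $F$ is not an integer, and so $\eta$ has the sign of $\chi m$. For $x\geq2$ we have
\[
x^2\leq x^2(x-\alpha)=F+z-\alpha y<z+1,
\]
so in every case $|m|\leq\max(y,x^2)\leq|w|+1$. Put $q=|m|$ and $p=n\operatorname{sgn}(m)$. Then
\[
\chi(p-\alpha q)=-\chi\operatorname{sgn}(m)F=|F|,\qquad 0<|F|<e^{-C(|w|+1)}\leq e^{-Cq},
\]
contrary to the choice of $\chi$ and $C$.
\end{proof}

\section{Complementation for linearly ambiguous and three-state PFA}

In this section $\alpha=\alpha_0$. Consider a register that initially holds $0$. The letter $a$ adds $\alpha$ to it, the letter $b$ adds $1$, and the letter $c$ halves it. Let $r(w)$ be its content after reading $w$, and let
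\[
L=\{w\in\{a,b,c\}^*: r(w)>1+\alpha\}.
\]
Words that approach the threshold closely must now contain many letters $c$. The lower bound therefore needs a second averaging step, over the number of final halvings.

\subsection{Proof of Theorem~\ref{linearThm}}

\begin{proof}
Let
\[
T_a=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},\qquad
T_b=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
T_c=\begin{pmatrix}1&0\\0&\frac12\end{pmatrix}.
\]
The product of these matrices along $w$ has first row $(1,r(w))$.

\medskip\noindent{\bf A linearly ambiguous PFA} - Let the letter $\sigma$ act on states $1$ and $2$ by $\frac12T_\sigma$, and send the missing probability to a rejecting sink $3$. On every letter, state $4$ stays where it is with probability $\frac12$ and otherwise moves to a sink $5$. The final states are $2$ and $5$. Start in state $4$ with probability $\lambda=\frac{1+\alpha}{2+\alpha}$, and otherwise in state $1$. A word $w$ has at most $2|w|$ accepting runs, and its acceptance probability is
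\[
\frac{2^{-|w|}r(w)+(1+\alpha)(1-2^{-|w|})}{2+\alpha}=\lambda+\frac{r(w)-1-\alpha}{(2+\alpha)2^{|w|}}.
\]
So this PFA recognises $L$ with the strict cut-point $\lambda$.

\medskip\noindent{\bf A three-state PFA} - Let $\pi=(\frac13,\frac13,\frac13)$ and
\[
E=\begin{pmatrix}-1-\alpha&1+\alpha&0\\1&0&-1\end{pmatrix}.
\]
The rows of $E$ sum to zero, and together with $\pi$ they form a basis of $\R^3$. Define $M_\sigma\in\R^{3\times3}$ by $\pi M_\sigma=\pi$ and $EM_\sigma=\epsilon T_\sigma E$. Multiplication by $M_\sigma$ preserves the sum of a row vector, and for $\epsilon=0$ all entries of $M_\sigma$ equal $\frac13$. For small $\epsilon>0$, each $M_\sigma$ is therefore stochastic and $\pi+\epsilon(1,0)E$ is a probability vector. With this initial distribution and state $1$ final, the acceptance probability is $\frac13+\epsilon^{|w|+1}(r(w)-1-\alpha)$. So this PFA recognises $L$ with the strict cut-point $\frac13$.

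\medskip\noindent{\bf Removing the oscillation of $a$ and $b$} - Suppose that a series $g$, with $N\times N$ matrices $A_a,A_b,A_c$, satisfies $g(w)>0$ if and only if $r(w)\leq1+\alpha$. For integers $d,h\geq1$ to be chosen, consider the words
\[
w(k,x,y,s)=a^{2^dk}\,b^{2^dhk}\,c^d\,a^{x-k}\,b^{y-hk}\,c^s .
\]
They satisfy $r(w(k,x,y,s))=2^{-s}(\alpha x+y)$, independently of $k$. When $k$, $x-k$, $y-hk$ and $s$ are all at least $N$, Eqn.~(\ref{jordan}) expresses $g(w(k,x,y,s))$ as a finite sum of terms
\begin{equation}\label{term2}
P(k,x,y,s)\,\bigl(\mu_1^{2^d}\mu_2^{2^dh}\mu_3^{-1}\mu_4^{-h}\bigr)^k\,\mu_3^x\,\mu_4^y\,\mu^s .
\end{equation}
Here $P$ is a polynomial, $\mu_1,\mu_3$ are nonzero eigenvalues of $A_a$, $\mu_2,\mu_4$ are nonzero eigenvalues of $A_b$, and $\mu$ is a nonzero eigenvalue of $A_c$.

Let $\theta_i$ be the angle of $\mu_i$. Modulo $1$, the bracket in~(\ref{term2}) has angle
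\[
(2^d\theta_1-\theta_3)+h\,(2^d\theta_2-\theta_4).
\]
We choose $d$ and $h$ so that this is irrational whenever some $\theta_i$ is irrational. There are finitely many quadruples of angles, and they do not depend on $d$ or $h$. For a quadruple that is not entirely rational, at most one $d$ makes both $2^d\theta_1-\theta_3$ and $2^d\theta_2-\theta_4$ rational. Fix $d$ avoiding all such values. Each of these quadruples then excludes at most one $h$, and we fix $h$ avoiding those.

Lemma~\ref{average} now provides weights $\nu_k$ under which every term~(\ref{term2}) with an irrational $\theta_i$ averages to zero. Let $D\geq1$ be a common denominator of the rational angles of eigenvalues of $A_a$ and $A_b$. Put
\[
H(m,n,s)=\sum_k\nu_k\,g\bigl(w(k,\,2^s+Dm,\,2^s-Dn,\,s)\bigr)
\]
for $s\geq s_0$ and $m,n\in\N$ with $Dn\leq2^{s-1}$. Since $\nu$ has finite support, the expansion~(\ref{term2}) applies throughout this range if $s_0$ is large enough. Every word in the sum has register content $1+\alpha+2^{-s}D(\alpha m-n)$. Hence
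\begin{equation}\label{signs2}
H(m,n,s)>0\ \text{ if }\alpha m\leq n,\qquad H(m,n,s)\leq0\ \text{ if }\alpha m>n.
\end{equation}

In each surviving term,
\[
\mu_3^{2^s+Dm}\mu_4^{2^s-Dn}=\tau^{2^s}\zeta^{2^s}|\mu_3|^{Dm}|\mu_4|^{-Dn},
\]
where $\tau=|\mu_3\mu_4|$ and $\zeta$ is a root of unity. The sequence $\zeta^{2^s}$ is eventually periodic, so for large $s$ it is a linear combination of $s$th powers of roots of unity. After increasing $s_0$ and collecting terms, we obtain a finite sum
\begin{equation}\label{Hform}
H(m,n,s)=\sum_{\tau,\mu,i}G_{\tau,\mu,i}(m,n)\,\tau^{2^s}\mu^ss^i
\end{equation}
over distinct triples with $\tau>0$, $\mu\in\CC\setminus\{0\}$ and $i\in\N$, in which every $G_{\tau,\mu,i}$ is non-oscillating.

\medskip\noindent{\bf The dominant terms near the line} - Put $\phi_{\tau,\mu,i}(t)=G_{\tau,\mu,i}(t,\alpha t)$. These functions do not all vanish identically, because $H(0,0,s)>0$. Among those that do not, let $(\tau_0,\rho,i_0)$ be the lexicographically largest value of $(\tau,|\mu|,i)$. By Lemma~\ref{line}, the nonzero functions $\phi_{\tau_0,\mu,i_0}$ with $|\mu|=\rho$ have a largest order of growth $t^le^{\beta t}$. For $|\mu|=\rho$ set
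\[
\kappa_\mu=\lim_{t\to\infty}\frac{\phi_{\tau_0,\mu,i_0}(t)}{t^le^{\beta t}},
\]
with $\kappa_\mu=0$ if the triple does not occur in~(\ref{Hform}). At least one $\kappa_\mu$ is nonzero.

Let $I_j$ be the set of integers $s$ with $q_j!\leq s<2\,q_j!$. For large $j$ and $s\in I_j$, the real number
\[
X_j(s)=\frac{H(q_j,p_j,s)}{\tau_0^{2^s}\rho^ss^{i_0}\,q_j^le^{\beta q_j}}
\]
is defined. We claim that, uniformly for $s\in I_j$,
\begin{equation}\label{Xform}
X_j(s)=\sum_{|\mu|=\rho}\kappa_\mu(\mu/\rho)^s+o(1)\qquad\text{as }j\to\infty.
\end{equation}
First replace each $G_{\tau,\mu,i}(q_j,p_j)$ in~(\ref{Hform}) by $\phi_{\tau,\mu,i}(q_j)$. Since $2^s<4^{q_j!}$, Lemma~\ref{line} and~(\ref{approx}) show that this changes $X_j(s)$ by at most $\exp(O(4^{q_j!}))\cdot2^{-5^{q_j!}}=o(1)$. After the replacement, the terms with $(\tau,|\mu|,i)$ larger than $(\tau_0,\rho,i_0)$ are zero. Each term with a smaller triple contributes at most $e^{O(q_j)}/s$, which is $o(1)$ because $s\geq q_j!$. The remaining terms give~(\ref{Xform}).

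\medskip\noindent{\bf Averaging over the halvings} - By~(\ref{Xform}) and the formula for a geometric sum, the mean of $X_j(s)(\mu/\rho)^{-s}$ over $I_j$ tends to $\kappa_\mu$ for each $\mu$ of modulus $\rho$. In particular, the mean of $X_j$ tends to $\kappa_\rho$. By~(\ref{approx}) and~(\ref{signs2}), $X_j$ is positive on $I_j$ for odd $j$ and nonpositive on $I_j$ for even $j$. Therefore $\kappa_\rho=0$. As $X_j$ does not change sign on $I_j$, the mean of $|X_j|$ also tends to $0$. This forces $\kappa_\mu=0$ for every $\mu$, a contradiction. Hence $g$ does not exist, and by Theorem~\ref{tura} the complement of $L$ is not stochastic.
\end{proof}

\section{Equality languages of commutative PFA}

The ties of $\pfa_\alpha$ are given by $y=x^2$ and $z=x^3$, two conditions that do not mention $\alpha$. We now show that transcendental numbers can always be removed from the equality language of a commutative PFA. The proof adapts the $p$-adic method behind the Skolem--Mahler--Lech theorem \cite{Le53}. It uses the following standard fact \cite[Section~5.2.6]{BGR}: if $\mathbb{K}$ is a finite extension of $\Q_p$, then the ring $\mathbb{K}\langle y_1,\ldots,y_d\rangle$ of power series whose coefficients tend to zero is Noetherian.

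\subsection{Proof of Theorem~\ref{equalThm}}

\begin{proof}
The series $f=f_\pfa-\lambda$ has a representation by commuting $N\times N$ matrices, so it is a function $f(x)$ of the vector $x\in\N^d$ of letter counts. Partition $\N^d$ into finitely many \emph{cells}, in which each coordinate either has a fixed value below $N$ or ranges over all values from $N$ upwards. On each cell, (\ref{jordan}) expresses $f$ as a finite sum of terms $P(x)\prod_i\mu_i^{x_i}$ in the free coordinates. Let $R\subseteq\CC$ be the finitely generated ring obtained by adjoining to $\Z$ the entries of the representation, the coefficients of all these polynomials, and all $\mu_i^{\pm1}$.

\medskip\noindent{\bf Algebraic specialisations} - We apply Noether normalisation. After adjoining $1/M$ to $R$ for some integer $M\geq1$, there are algebraically independent $t_1,\ldots,t_\ell\in R$ such that $R$ is a finitely generated module over $R_0=\Z[1/M][t_1,\ldots,t_\ell]$. Let $\Phi$ be the set of ring homomorphisms $R\to\overline{\Q}$ that send every $t_i$ to an integer.

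For each nonzero $\xi\in R$, some $\varphi\in\Phi$ has $\varphi(\xi)\neq0$. Indeed, $\xi$ divides a nonzero element of $R_0$, namely the constant term of a monic equation of least degree for $\xi$ over $R_0$. That element is nonzero at some integer point, and evaluation at this point extends to the integral extension $R$.

\medskip\noindent{\bf Finitely many specialisations suffice} - Fix an odd prime $p$ not dividing $M$, and an embedding of $\overline{\Q}$ into $\overline{\Q}_p$. The rings $\varphi(R)$ are integral over $\Z[1/M]$ and lie in number fields of bounded degree. As $\Q_p$ has only finitely many extensions of each degree, they all lie in the ring of integers $\mathcal{O}$ of a single finite extension $\mathbb{K}$ of $\Q_p$.

Let $D$ be the order of the group $(\mathcal{O}/p\mathcal{O})^\times$. Each $\varphi(\mu_i)$ is a unit of $\mathcal{O}$, so $\varphi(\mu_i)^D\in1+p\mathcal{O}$. Thus the function
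\[
y\mapsto\varphi(\mu_i)^{Dy}=\exp\bigl(y\log(\varphi(\mu_i)^D)\bigr)\qquad(y\in\N)
\]
is given by an element of $\mathbb{K}\langle y\rangle$.

Split each cell into finitely many pieces by writing its free coordinates as $x_i=b_i+Dy_i$, with $N\leq b_i<N+D$ fixed and $y_i\in\N$. On a given piece, each function $\varphi\circ f$ with $\varphi\in\Phi$ is given by an element of $\mathbb{K}\langle y_1,\ldots,y_d\rangle$. The ideal generated by these elements is generated by finitely many of them. Wherever those finitely many vanish, all $\varphi(f(x))$ vanish, and so $f(x)=0$. Collecting the generators for all pieces, we obtain a finite set $\Phi_0\subseteq\Phi$ such that, for every word $w$,
\[
f(w)=0\iff\varphi(f(w))=0\text{ for all }\varphi\in\Phi_0.
\]

\medskip\noindent{\bf Breaking ties} - For $\varphi\in\Phi_0$, the function $\varphi\circ f$ is represented by matrices and vectors over a number field. Its coordinates in a $\Q$-basis of that field are series with rational entries. Let $h$ be the sum of the squares of all these coordinates, over all $\varphi\in\Phi_0$. Then $h$ is a nonnegative series with rational entries, and it vanishes exactly on $L_{=\lambda}(\pfa)$. If $Q$ is a common denominator of its entries, then $Q^{|w|+2}h(w)$ is always an integer. Hence
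\[
L_{=\lambda}(\pfa)=\{w:1-Q^{|w|+2}h(w)>0\},
\]
which is stochastic by Theorem~\ref{tura}.
\end{proof}

\section{Conclusion}

Stochastic languages are closed under complement over one letter \cite{Fl74} and over no larger alphabet. By \cite{Tu69,Ka89,YS11}, the same holds for the cut-point languages of real weighted automata, two-way PFA and one-way measure-many quantum automata. The failure appears at the lowest unbounded degree of ambiguity.

Three questions remain. We do not know whether a two-state PFA can give a counterexample. Nor do we know whether a commutative PFA on two letters can, a case that lies between the unary theorem and Theorem~\ref{mainThm}. Finally, Paz's question on equality languages is still open without commutativity. It would have a positive answer if every series had the same zero set as a series whose nonzero values are at least $\epsilon^{|w|+1}$ in absolute value, for some $\epsilon>0$.

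\end{document}
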